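\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Pc}{\mathrm{P}_{\mathrm{c}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\bU}{\bar{U}}
\newcommand{\bX}{\bar{X}}
\newcommand{\bY}{\bar{Y}}
\newcommand{\bZ}{\bar{Z}}

\begin{document}

\title{A Short Proof of the Tight Exponential Strong Converse for
Lossy Source Coding with Side-Information}
\author{Claude}
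\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the rate of a Wyner-Ziv code is below the rate-distortion function, the
probability of meeting the distortion level decays exponentially. Watanabe
determined the best exponent by single-letterizing two expressions with soft
Markov constraints and by constructing a code through Poisson matching. We give
a short and elementary proof of the same theorem. We first write the exponent
as a cross-entropy minus a term that counts correctly decoded source pairs. The
converse then amounts to splitting one joint entropy by the chain rule. For the
achievability, ordinary random binning with a sparse codebook suffices, and its
analysis is one union bound. The same argument covers every rate and every
distortion level, including the zero-distortion case of distributed function
computation. As a by-product, we show that one of the two soft Markov
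constraints can always be set to zero.
\end{abstract}

\section{Introduction}

An exponential strong converse says that a code operating on the wrong side of
a fundamental limit succeeds only with exponentially small probability. The
study of the exponent goes back to Arimoto \cite{Ari73} and to Dueck and
K\"orner \cite{DK79} for channel coding, and to Oohama and Han \cite{OH94} for
Slepian-Wolf coding. Problems whose rate regions involve an auxiliary random
variable took much longer. Oohama obtained lower bounds on the exponent for the
Wyner-Ziv (WZ) problem \cite{WZ76} and for the Wyner-Ahlswede-K\"orner (WAK)
problem in \cite{Ooh18,Ooh19}. Takeuchi and Watanabe \cite{TakWat25} then found
the exact exponent for the WAK problem, and Watanabe \cite{Wat25} found it for
the WZ problem, with distributed function computation \cite{OR01} as a special
case.

In this paper, we give a simpler proof of the theorem of \cite{Wat25}. Its
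formula contains two conditional mutual informations, called soft Markov
constraints, and much of the original proof is devoted to producing them. We
avoid handling them at all. All source pairs of a given joint type are equally
likely, so the real question is how many of them a code can decode correctly.
Once the formula is written as an answer to that question
(Lemma~\ref{lem:forms}), both halves of the theorem follow in a few lines.

Our converse conditions the source on correct decoding. This change of measure
was brought to strong converses by Gu and Effros \cite{GE09} and developed by
Tyagi and Watanabe \cite{TyaWat20}; see also Csisz\'ar \cite{Csi84}. The
auxiliary random variable and the telescoping sum that we use are those of
\cite{TyaWat20,Wat25}. The difference is in what is single-letterized. The proof
in \cite{Wat25} adds vanishing conditional mutual informations to a divergence
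in two ways, treats the two resulting expressions separately by a
super-additivity inequality from \cite{TyaWat20}, and then couples the results.
We only need to bound the entropy of the conditioned source, and we do so with
one decomposition.

For the achievability, \cite{Wat25} has the encoder sample exactly from a test
channel, and couples the encoder and the decoder through the conditional Poisson
matching lemma of Li and Anantharam \cite{LA21}. We need neither exact sampling
nor a coupling. We take the classical binning scheme of \cite{WZ76} and make the
codebook so sparse that a suitable codeword, when there is one, has no
competitor at either terminal with probability at least $1/2$. This is an
isolation argument of a familiar kind (cf.~\cite{VV86}), and no covering lemma
is involved. A codebook too small to cover the source also appears in
\cite{TakWat25}, where it is extracted from a covering code. Letting the decoder
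guess its output within a conditional type class is taken from \cite{Wat25}.

\paragraph*{Notation and basic facts}
All alphabets are finite and logarithms are to the base $2$. We write
$I(A\wedge B)$ for mutual information, $|a|^+=\max\{a,0\}$,
$X_j^-=(X_1,\ldots,X_{j-1})$ and $X_j^+=(X_{j+1},\ldots,X_n)$. We set
$\log(1/0)=\infty$, and a minimum over the empty set is $\infty$. For a joint
type $P_{\bar A\bar B}$ of length $n$ on $\mathcal{A}\times\mathcal{B}$, let
$\cT_{\bar A\bar B}$ be its type class, and let
$\cT_{\bar B|\bar A}(a^n)=\{b^n:(a^n,b^n)\in\cT_{\bar A\bar B}\}$, which is empty
unless $a^n\in\cT_{\bar A}$. Besides the basic properties of entropy, the proof
uses only the standard estimates \cite[Lemmas 2.3 and 2.5]{CK11}
\begin{align}\label{eq:types}
|\cT_{\bar A}|\ge (n+1)^{-|\mathcal{A}|}\,2^{nH(\bar A)},\qquad
|\cT_{\bar B|\bar A}(a^n)|\le 2^{nH(\bar B|\bar A)}.
\end{align}

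\section{Problem Formulation and Results}

Let $(X^n,Y^n)$ be i.i.d. with distribution $P_{XY}$ on $\cX\times\cY$. Let
$d:\cX\times\cY\times\cZ\to[0,\infty)$ be a distortion measure, and let
$d_n(x^n,y^n,z^n)=\sum_{j=1}^n d(x_j,y_j,z_j)$. A code $\Phi_n=(\varphi,\psi)$ is
a pair of maps $\varphi:\cX^n\to\cM$ and $\psi:\cM\times\cY^n\to\cZ^n$. Given
$D\ge0$, we say that $(x^n,y^n)$ is \emph{correctly decoded} if
\begin{align*}
d_n\big(x^n,y^n,\psi(\varphi(x^n),y^n)\big)\le nD,
\end{align*}
and we denote by $\Pc(\Phi_n)$ the probability that $(X^n,Y^n)$ is correctly
decoded. For $R\ge0$, define
\begin{align*}
F^{(n)}(R,D):=\min_{\Phi_n:\,|\cM|\le2^{nR}}\frac1n\log\frac1{\Pc(\Phi_n)},
\qquad F(R,D):=\lim_{n\to\infty}F^{(n)}(R,D).
\end{align*}
The existence of the limit will be part of the proof. Computing a function
$f(x,y)$ is the case $d(x,y,z)=\mathbf{1}[z\ne f(x,y)]$ and $D=0$.

For a joint distribution $P_{\tU\tX\tY\tZ}$, where $\tU$ has any finite alphabet
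and no Markov chain is imposed, let
\begin{align*}
\Delta&:=I(\tU\wedge\tX)-I(\tU\wedge\tY),\\
G(P_{\tU\tX\tY\tZ})&:=
D\big(P_{\tU\tX\tY\tZ}\,\big\|\,P_{\tZ|\tU\tY}P_{\tU|\tX}P_{XY}\big)+|\Delta-R|^+.
\end{align*}
The divergence equals
$D(P_{\tX\tY}\|P_{XY})+I(\tU\wedge\tY|\tX)+I(\tZ\wedge\tX|\tU,\tY)$, whose last
two terms are the soft Markov constraints. Fix an alphabet $\cU$ of size
$|\cX||\cY||\cZ|+1$, and define
\begin{align}\label{eq:Fstar}
F^\star(R,D):=\min\big\{G(P_{\tU\tX\tY\tZ}):\ \tU\text{ takes values in }\cU,\
\E[d(\tX,\tY,\tZ)]\le D\big\}.
\end{align}
By Lemma~\ref{lem:card} in the Appendix, a larger auxiliary alphabet does not
lower this minimum.

We shall use $G$ only through the following two expressions, the first in the
achievability and the second in the converse. They involve the cross-entropy
\begin{align*}
L(P_{\tX\tY}):=\E\bigg[\log\frac1{P_{XY}(\tX,\tY)}\bigg].
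\end{align*}

\begin{lemma}\label{lem:forms}
For every $P_{\tU\tX\tY\tZ}$,
\begin{align}
G(P_{\tU\tX\tY\tZ})
&=L(P_{\tX\tY})-H(\tU,\tX,\tY,\tZ)+H(\tZ|\tU,\tY)
 +\max\{H(\tU|\tX),\,H(\tU|\tY)-R\}\label{eq:formA}\\
&=L(P_{\tX\tY})-H(\tY)-\min\{\Delta,R\}-H(\tX|\tU,\tY,\tZ).\label{eq:formB}
\end{align}
\end{lemma}
\begin{IEEEproof}
Expanding the logarithm, the divergence in $G$ is
$L(P_{\tX\tY})-H(\tU,\tX,\tY,\tZ)+H(\tZ|\tU,\tY)+H(\tU|\tX)$. Since
$\Delta=H(\tU|\tY)-H(\tU|\tX)$, this gives \eqref{eq:formA}. The maximum in
\eqref{eq:formA} equals $H(\tU|\tY)-\min\{\Delta,R\}$, and the chain rule in the
order $\tY,\tU,\tZ,\tX$ gives \eqref{eq:formB}.
\end{IEEEproof}

In particular, $G$ is continuous on the compact set of distributions on
$\cU\times\cX\times\cY\times\cZ$ for which $P_{\tX\tY}$ vanishes wherever
$P_{XY}$ does, and it is infinite elsewhere. Hence the minimum in
\eqref{eq:Fstar} is attained whenever it is finite.

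\begin{theorem}[Watanabe \cite{Wat25}]\label{thm:main}
For all $R\ge0$ and $D\ge0$, the limit $F(R,D)$ exists and equals $F^\star(R,D)$.
\end{theorem}

Before proving the theorem, we record two further consequences of
\eqref{eq:formB}. They are not used in the proof. The first removes the soft
Markov constraint $I(\tZ\wedge\tX|\tU,\tY)$ from the formula. The second was
derived in \cite[Remark 2]{Wat25} by a coding argument, and a derivation from
information quantities alone was left open there.

\begin{proposition}
Suppose that $F^\star(R,D)<\infty$. Then (i) some minimizer in \eqref{eq:Fstar}
has $\tZ$ equal to a function of $(\tU,\tY)$, and (ii) every minimizer has
$\Delta\ge0$.
\end{proposition}
\begin{IEEEproof}
Take a minimizer and split $(\tU,\tY,\tZ)$ into two groups $A$ and $B$. We use
the standard functional representation \cite[Appendix B]{EK11}. Let $V$ be a
random map, independent of $A$, with $V(a)\sim P_{B|A}(\cdot|a)$. Put $B=V(A)$,
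and then draw $\tX$ from $P_{\tX|AB}(\cdot|A,B)$. This reproduces
$P_{\tU\tX\tY\tZ}$, and $H(\tX|V,A,B)=H(\tX|\tU,\tY,\tZ)$.

For (i), take $A=(\tU,\tY)$ and $B=\tZ$, and replace $\tU$ by $(\tU,V)$. Then
$I(\tU\wedge\tY)$ and $H(\tX|\tU,\tY,\tZ)$ are unchanged, and $I(\tU\wedge\tX)$
does not decrease. By \eqref{eq:formB}, $G$ does not increase. Now $\tZ$ is a
function of the new auxiliary variable and $\tY$, and the reweighting in
Lemma~\ref{lem:card} preserves this property.

For (ii), take $A=\tY$ and $B=(\tU,\tZ)$, and replace $\tU$ by $V$. Since
$(V,\tY)$ determines $B$, the last term of \eqref{eq:formB} is unchanged, while
$\Delta$ becomes $I(V\wedge\tX)\ge0$. If $\Delta$ had been negative, $G$ would
strictly decrease, which is impossible by Lemma~\ref{lem:card}.
\end{IEEEproof}

\section{Proof of Converse}

We show that $F^{(n)}(R,D)\ge F^\star(R,D)$ for every $n$. Fix a code with
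$|\cM|\le2^{nR}$; we may assume that $\Pc(\Phi_n)>0$. Let $(\tX^n,\tY^n)$ be
distributed as $(X^n,Y^n)$ conditioned on correct decoding, and put
\begin{align*}
\tM=\varphi(\tX^n),\qquad \tZ^n=\psi(\tM,\tY^n),\qquad
\tU_j=(\tM,\tX_j^-,\tY_j^+).
\end{align*}
With $J$ uniform on $\{1,\ldots,n\}$ and independent of everything else, let
$\tU=(\tU_J,J)$ and $(\tX,\tY,\tZ)=(\tX_J,\tY_J,\tZ_J)$. Since
$d_n(\tX^n,\tY^n,\tZ^n)\le nD$ with probability one, we have
$\E[d(\tX,\tY,\tZ)]\le D$.

On its support, $P_{\tX^n\tY^n}$ equals $P_{XY}^n/\Pc(\Phi_n)$. Taking
logarithms and expectations, and using that $\tM$ is a function of $\tX^n$, we
obtain
\begin{align}
\log\frac1{\Pc(\Phi_n)}&=nL(P_{\tX\tY})-H(\tX^n,\tY^n)\nonumber\\
&=nL(P_{\tX\tY})-H(\tM,\tY^n)-H(\tX^n|\tM,\tY^n).\label{eq:split}
\end{align}
It remains to bound these two entropies. Because $(\tU_j,\tY_j,\tZ_j)$ is a
function of $(\tM,\tX_j^-,\tY^n)$,
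\begin{align}\label{eq:c1}
H(\tX^n|\tM,\tY^n)=\sum_{j=1}^nH(\tX_j|\tM,\tX_j^-,\tY^n)
\le nH(\tX|\tU,\tY,\tZ).
\end{align}
Subadditivity and concavity of entropy give $H(\tX^n)\le nH(\tX)$ and
$H(\tY^n)\le nH(\tY)$. Thus the rate constraint yields
\begin{align}\label{eq:c2}
H(\tM,\tY^n)\le n\big[H(\tY)+R\big].
\end{align}
Finally, $(\tU_j,\tX_j)$ and $(\tU_{j+1},\tY_{j+1})$ consist of the same
variables, while $(\tU_1,\tY_1)$ is $(\tM,\tY^n)$ and $(\tU_n,\tX_n)$ is
$(\tM,\tX^n)$. Telescoping, we get
\begin{align}
H(\tM,\tY^n)&=H(\tM,\tX^n)+\sum_{j=1}^n\big[H(\tU_j,\tY_j)-H(\tU_j,\tX_j)\big]
\nonumber\\
&=H(\tX^n)+n\big[H(\tY|\tU)-H(\tX|\tU)\big]\nonumber\\
&\le n\big[H(\tY)+\Delta\big].\label{eq:c3}
\end{align}
Substituting \eqref{eq:c1} and the smaller of \eqref{eq:c2} and \eqref{eq:c3}
into \eqref{eq:split} gives exactly the expression \eqref{eq:formB}. Therefore
\begin{align*}
\frac1n\log\frac1{\Pc(\Phi_n)}\ge G(P_{\tU\tX\tY\tZ})\ge F^\star(R,D),
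\end{align*}
where the last step is Lemma~\ref{lem:card}. \hfill\IEEEQED

\section{Proof of Achievability}

We show that $\limsup_{n}F^{(n)}(R,D)\le F^\star(R,D)$. We may assume that the
right side is finite; let $P_{\tU\tX\tY\tZ}$ be a minimizer. Round each of its
probabilities down to a multiple of $1/n$, and give the leftover mass to a point
of its support at which $d$ is smallest. The resulting type $P_{\bU\bX\bY\bZ}$
has no larger support and no larger expected distortion, and it converges to
$P_{\tU\tX\tY\tZ}$. Hence
\begin{align}\label{eq:round}
\E[d(\bX,\bY,\bZ)]\le D,\qquad
\lim_{n\to\infty}G(P_{\bU\bX\bY\bZ})=F^\star(R,D).
\end{align}

Let $|\cM|=\lfloor2^{nR}\rfloor$, so that $|\cM|\ge2^{nR}/2$, and let
\begin{align*}
K:=|\cM|\,2^{nH(\bU|\bX)}+2^{nH(\bU|\bY)}.
\end{align*}
Form a random codebook $\cB$ by including each pair $(u^n,m)\in\cU^n\times\cM$
independently with probability $1/(2K)$; here $m$ is the bin index.
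Independently of $\cB$, draw $g(u^n,y^n)$ uniformly from
$\cT_{\bZ|\bU\bY}(u^n,y^n)$ for each $(u^n,y^n)\in\cT_{\bU\bY}$. Each realization
of $(\cB,g)$ defines a deterministic code $\Phi_n$ as follows.
\begin{itemize}
\item Given $x^n$, the encoder looks for a unique $(u^n,m)\in\cB$ in
$\cT_{\bU|\bX}(x^n)\times\cM$, and sends $m$.
\item Given $(m,y^n)$, the decoder looks for a unique $(u^n,m)\in\cB$ in
$\cT_{\bU|\bY}(y^n)\times\{m\}$, and outputs $g(u^n,y^n)$.
\end{itemize}
A terminal that finds no codeword, or more than one, uses a fixed default output.

Fix $(u^n,x^n,y^n,z^n)\in\cT_{\bU\bX\bY\bZ}$ and $m\in\cM$. The pair $(u^n,m)$
lies in both of the sets searched above, and by \eqref{eq:types} their union
\begin{align*}
\cS=\big(\cT_{\bU|\bX}(x^n)\times\cM\big)\cup\big(\cT_{\bU|\bY}(y^n)\times\{m\}\big)
\end{align*}
has at most $K$ elements. Consider the event
\begin{align}\label{eq:event}
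\cB\cap\cS=\{(u^n,m)\}\quad\text{and}\quad g(u^n,y^n)=z^n.
\end{align}
By independence, the union bound and \eqref{eq:types}, its probability is at least
\begin{align*}
\frac1{2K}\bigg(1-\frac K{2K}\bigg)2^{-nH(\bZ|\bU,\bY)}
=\frac{2^{-nH(\bZ|\bU,\bY)}}{4K}.
\end{align*}
On this event, the encoder selects $(u^n,m)$ on input $x^n$, and the decoder
outputs $z^n$ on input $(m,y^n)$. So $(x^n,y^n)$ is correctly decoded, by
\eqref{eq:round}. For the same reason, the events \eqref{eq:event} with the same
$(x^n,y^n)$ and different $(u^n,m,z^n)$ are disjoint. Every
$(x^n,y^n)\in\cT_{\bX\bY}$ has probability $2^{-nL(P_{\bX\bY})}$, so summing over
$\cT_{\bU\bX\bY\bZ}\times\cM$ gives
\begin{align*}
\E[\Pc(\Phi_n)]
&\ge2^{-nL(P_{\bX\bY})}\,|\cT_{\bU\bX\bY\bZ}|\,|\cM|\,
\frac{2^{-nH(\bZ|\bU,\bY)}}{4K}\\
&\ge\frac1{12}\,(n+1)^{-|\cU||\cX||\cY||\cZ|}\,2^{-nG(P_{\bU\bX\bY\bZ})}.
\end{align*}
The second line follows from \eqref{eq:types}, the expression \eqref{eq:formA},
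and
\begin{align*}
K/|\cM|\le3\cdot2^{n\max\{H(\bU|\bX),\,H(\bU|\bY)-R\}}.
\end{align*}
Some realization of the code does at least as well as the average. By
\eqref{eq:round}, this proves $\limsup_nF^{(n)}(R,D)\le F^\star(R,D)$, and
Theorem~\ref{thm:main} follows. \hfill\IEEEQED

\begin{remark}
Up to polynomial factors, the expected number of codewords of type $P_{\bU}$ is
\begin{align*}
2^{n\min\{I(\bU\wedge\bX),\,R+I(\bU\wedge\bY)\}}.
\end{align*}
The first term is the threshold beyond which codewords compete at the encoder,
and the second is the threshold beyond which they compete within a bin at the
decoder. These two packing conditions match the two converse bounds
\eqref{eq:c3} and \eqref{eq:c2}, respectively.
\end{remark}

\begin{remark}
The rounding in \eqref{eq:round} never increases the distortion. For this reason
we need no slack in $D$, no continuity of $F^\star(R,\cdot)$, and no separate
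argument for $D=0$ (cf.~\cite[Remark 4]{Wat25}).
\end{remark}

\appendix[Cardinality Bound]

The following is the usual Carath\'eodory argument
(cf.~\cite[Lemma 15.4]{CK11} and \cite{Wat25}), in linear programming form.

\begin{lemma}\label{lem:card}
Let $\tU$ have any finite alphabet. Keeping $P_{\tX\tY\tZ|\tU}$ fixed, one can
replace $P_{\tU}$ by a distribution on at most $|\cX||\cY||\cZ|+1$ points of its
support so that $P_{\tX\tY\tZ}$ is unchanged and $G$ does not increase.
\end{lemma}
\begin{IEEEproof}
Consider the weights $w\ge0$ on the support of $P_{\tU}$ that satisfy the
$|\cX||\cY||\cZ|+1$ linear equations
\begin{align*}
\sum_uw(u)P_{\tX\tY\tZ|\tU}(x,y,z|u)&=P_{\tX\tY\tZ}(x,y,z)
\quad\text{for all }(x,y,z),\\
\sum_uw(u)\big[H(\tY|\tU=u)-H(\tX|\tU=u)\big]&=H(\tY|\tU)-H(\tX|\tU).
\end{align*}
The first group forces $\sum_uw(u)=1$, so these weights form a polytope of
distributions. It contains $P_{\tU}$, and $P_{\tX\tY\tZ}$ and $\Delta$ are
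constant on it. The linear function $\sum_uw(u)H(\tX|\tY,\tZ,\tU=u)$ is
maximized at a vertex, and a vertex has no more nonzero coordinates than there
are equations. By \eqref{eq:formB}, this vertex has the required properties.
\end{IEEEproof}

\end{document}
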